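\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\orb}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bfseries #1}\par\nobreak\medskip}
\newcommand{\subsect}[1]{\par\medskip\noindent{\bfseries #1}\par\nobreak\smallskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bfseries #1.}\ \itshape\ignorespaces}{\par\medskip}

\title[Orbifold jet differentials by counting points and curves]
{Orbifold jet differentials on projective space,\\ by counting points and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
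We give an elementary proof of the theorem of Campana, Darondeau, Demailly and Rousseau on the existence of negatively twisted orbifold jet differentials on $\bP^n$, under weaker numerical hypotheses. Sheaves of jet differentials are filtered by negative bundles supported on complete intersections. In the resulting lower bound for $h^0-h^1$, points count positively and only curves can count negatively, so it is enough to compare two lattice point counts. No metric, Morse inequality, ramified cover or Segre class is used. The constant of the original theorem for jets of order $n$, which grows faster than $n!$, is replaced by $n^5$.

\smallskip\noindent
{\sc Keywords.} Orbifold, jet differential, symmetric differential, pole order filtration, polar hypersurface, complete intersection.

\smallskip\noindent
{\sc MSC classification 2020.} 32Q45, 14F06, 14M10.
\end{abstract}

\maketitle

\sect{0. Introduction and main definitions}

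The purpose of this note is to give a short proof of the main theorem of [CDDR24], which produces jet differentials on orbifolds whose underlying space is $\bP^n$. We begin with the objects involved. Throughout, $\cO$ and $\Omega$ are the structure sheaf and the cotangent sheaf of complex projective space $\bP^n$, $n\ge1$. Coherent sheaves are regarded as algebraic or analytic according to convenience.

\begin{stmt}{0.1. Definition}
A simple normal crossing orbifold divisor on $\bP^n$ is a sum
$D=\sum_{j=1}^N(1-\frac1{\rho_j})\Delta_j$, where the $\Delta_j$ are smooth hypersurfaces meeting transversally and $\rho_j\in{}]1,\infty]$. Local coordinates $(z_1,\dots,z_n)$ at a point are called adapted if, after renumbering, the components through that point are $\Delta_j=\{z_j=0\}$, $1\le j\le p$.
\end{stmt}

\begin{stmt}{0.2. Definition {\normalfont([CDDR24, 1.21])}}
The sheaf $E_{k,m}\orb D$ of orbifold jet differentials of order $k$ and weighted degree $m$ is the $\cO$-module spanned, in adapted coordinates, by the monomials
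\[
z_1^{-\beta_1}\cdots z_p^{-\beta_p}\prod_{s=1}^k\prod_{i=1}^n\big(z_i^{(s)}\big)^{\alpha_{s,i}},
\qquad
\sum_{s,i}s\,\alpha_{s,i}=m,\qquad
\beta_j\le\sum_{s=1}^k\alpha_{s,j}\Big(1-\frac s{\rho_j}\Big)_+,
\]
with $\alpha_{s,i},\beta_j\in\bN$. Here $z_i^{(s)}$ is the $s$-th derivative of $z_i$ along a germ of holomorphic curve.
\end{stmt}

By the Leibniz rule, this does not depend on the adapted coordinates. We call $m$ the \emph{weight}, and we write $E_{k,m}\orb D(\ell)$ for the twist by $\cO(\ell)$. Global sections with $\ell<0$ matter because they are differential equations for all entire curves that ramify to order at least $\rho_j$ over each $\Delta_j$ (see [CDR20] and [CDDR24, 0.7]). Finding them is the first step towards the orbifold Green--Griffiths conjecture. Put
\[
d_j=\deg\Delta_j,\qquad a_j=d_j\Big(1-\frac1{\rho_j}\Big),\qquad
t=\max\Big(\max_j\frac{d_j}{\rho_j},\,2\Big),
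\tag{0.3}
\]
and let $e_p$ be the $p$-th elementary symmetric function of $a_1,\dots,a_N$. Thus $e_0=1$ and $e_1=\deg D$. We prove the following.

\begin{stmt}{0.4. Theorem}
Let $D$ be a simple normal crossing orbifold divisor on $\bP^n$. Assume that one of the following holds:
\begin{itemize}
\item[\textup{(A)}] $k\ge n$ and $\deg D>n^5\,t$;
\item[\textup{(B)}] $k\ge1$ and $e_n>(2n-1)\,t\,e_{n-1}$.
\end{itemize}
Then there are constants $\tau,\delta>0$ such that, for all large $m$,
\[
h^0\big(\bP^n,E_{k,m}\orb D(-\lceil m\tau\rceil)\big)\ge\delta\,m^{n+kn-1}.
\]
\end{stmt}

All four parts of the theorem of Campana, Darondeau, Demailly and Rousseau follow.

\begin{stmt}{0.5. Corollary {\normalfont([CDDR24, Theorem 0.8])}}
Suppose that $\rho_j\ge\rho>1$ for all $j$, and set
\[
c_n=n(n^2+n-1)\,n!\,\Big(\sum_{s=1}^n\frac1s+\frac1{n^3}\Big)^{n-1}.
\]
The conclusion of Theorem \textup{0.4} holds in each of the cases
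\begin{itemize}
\item[\textup{(a)}] $k\ge n$, $\rho>n$ and $\ \frac1t\big(\sum_jd_j\big)\prod_{s=1}^n(1-\frac s\rho)>c_n$;
\item[\textup{(b)}] $k\ge1$, $N\ge n$ and $\ e_n>(2n-1)\,t\,(nt-n-1+\deg D)^{n-1}$.
\end{itemize}
If all the $d_j$ are equal to $d$, it also holds in each of the cases
\begin{itemize}
\item[\textup{(a$'$)}] $k\ge n$, $\rho>n$ and $\ N\min(\rho,d)\prod_{s=1}^n(1-\frac s\rho)>2c_n$;
\item[\textup{(b$'$)}] $k\ge1$, $N\ge n$ and $\ N\min(\rho,d)\,(1-\frac1\rho)^n>2^n(2n-1)\,n^n$.
\end{itemize}
\end{stmt}

Let us place this among earlier results. The only previous proof of Corollary 0.5 that we know of is the original one. It estimates the curvature of orbifold metrics, bounds integrals of Chern forms over sphere bundles, and applies holomorphic Morse inequalities. Orbifold surfaces had been studied in [CDR20]. Darondeau and Rousseau [DR20] treated hyperplane arrangements by means of Fermat covers, and for large $\rho$ their bound is better than (B). For hypersurfaces or their complements, the usual algebraic method combines a nef twist on a jet space, Siu's form of the Morse inequalities, and an intersection number computation. This is the method of Diverio [Div09], and it led B\'erczi--Kirwan [BK24] and Cadorel [Cad24] to polynomial degree bounds for hypersurfaces.

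Our argument needs none of these tools. Its only cohomological input is the cohomology of line bundles on $\bP^n$. In return it is specific to projective space: it does not give the curvature estimates of [CDDR24], or the criterion for general directed orbifolds derived from them.

The proof rests on one observation, made in \S\,2. Suppose a sheaf is filtered by negative twists of the bundles $S^p\Omega$, restricted to complete intersections. Then the pieces of dimension at least $2$ have no $H^1$, so there are sections as soon as the points outweigh the curves. We apply this twice. In \S\,3 we filter symmetric differentials by their pole order; the supports are the strata of $D$, and we obtain (B). In \S\,4 we treat jets of order $n$ along one smooth hypersurface $\{\sigma=0\}$; the supports are now cut out by the partial derivatives of $\sigma$, a different one for each order of differentiation. Case (A) follows in \S\,5, because either one component of $D$ is large enough for \S\,4, or there are enough components for \S\,3.

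Several ingredients come from earlier work.
\begin{itemize}
\item The behaviour of $h^0-h^1$ under filtrations is standard, see [Dem95], [Mer15] and [CDDR24, 2.14]. It also underlies the algebraic Morse inequalities of Angelini [Ang96] and Cadorel [Cad26].
\item Lemma 2.2(c) is an easy vanishing statement of the kind found in [Sch92].
\item A pole order filtration of logarithmic symmetric differentials is used by Brotbek, de Oliveira and Rousseau [BdOR26, \S\,2].
\item In order $1$, the relations of \S\,4.A are the classical presentation of the logarithmic cotangent bundle by the gradient of $\sigma$; see [CCRT26, \S\,3] for plane curves. In higher order they are a variant of the tautological relations for the logarithmic connections of Brotbek and Deng [BD19].
\item The passage from very negatively twisted logarithmic differentials to orbifolds (\S\,1.B) is an idea used in [BD19].
\end{itemize}
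What we have not found elsewhere is the filtration of \S\,4.B, the count of points against curves as an existence proof, and the alternative of \S\,5.A.

\sect{1. Logarithmic and orbifold jet differentials}

\subsect{1.A. Reduction to a single section}

Definition 0.2 shows that $\bigoplus_mE_{k,m}\orb D$ is a sheaf of integral domains containing the holomorphic jet differentials. It grows with $k$, and it shrinks when components of $D$ are deleted.

\begin{stmt}{1.1. Lemma}
If $E_{k_0,m_0}\orb D(-1)$ has a non zero global section $P$, then the conclusion of Theorem \textup{0.4} holds for every $k\ge k_0$.
\end{stmt}

\begin{proof}
Let $z_1,\dots,z_n$ be the standard affine coordinates on $\bP^n$. Along the hyperplane at infinity, $z_i^{(s)}$ has a pole of order at most $s+1$, which is $\le2s$ for $s\ge1$. Consider the monomials in $z,z',\dots,z^{(k)}$ of weight $w$ and of degree at most $w$ in $z$. They are linearly independent sections of $E_{k,w}\orb D(3w)$, and there are at least a positive constant times $w^{n+kn-1}$ of them.

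Write $m=(4m_0+1)q+q'$ with $0\le q'\le4m_0$, and take $w=q+q'$. Multiplying these monomials by $P^{4q}$ gives independent sections of $E_{k,m}\orb D(3q'-q)$. Hence any positive $\tau<1/(4m_0+1)$ works.
\end{proof}

\subsect{1.B. From logarithmic poles to orbifold poles}

Let $\Delta=\{\sigma=0\}$ be a smooth hypersurface of degree $d$. The logarithmic sheaf $E_{k,m}\orb\Delta$ corresponds to $\rho=\infty$. Where $\Delta=\{z_1=0\}$, it consists of the polynomials of weight $m$ in the $z_1^{(s)}/z_1$ and the $z_i^{(s)}$, $i\ge2$.

\begin{stmt}{1.2. Lemma}
Let $\rho\in{}]1,\infty]$ and $q=\lceil m/\rho\rceil$. Multiplication by $\sigma^q$ embeds $E_{k,m}\orb\Delta(-qd)$ in $E_{k,m}\orb{(1-\frac1\rho)\Delta}$.
\end{stmt}

\begin{proof}
A logarithmic monomial has pole order at most $\sum_s\alpha_{s,1}$. Since $q\ge\sum_ss\,\alpha_{s,1}/\rho$, we have $\sum_s\alpha_{s,1}-q\le\sum_s\alpha_{s,1}(1-s/\rho)_+$.
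\end{proof}

\sect{2. Preliminaries on the difference $h^0-h^1$}

\subsect{2.A. Filtered sheaves}

For a coherent sheaf $\cF$ on $\bP^n$, put $\eta(\cF)=h^0(\cF)-h^1(\cF)$.

\begin{stmt}{2.1. Lemma}
If $\cF$ has a finite filtration with graded pieces $\cG_i$, then $h^0(\cF)\ge\eta(\cF)\ge\sum_i\eta(\cG_i)$.
\end{stmt}

\begin{proof}
Let $0\to\cF'\to\cF\to\cF''\to0$ be exact. By the long exact sequence, $\eta(\cF)-\eta(\cF')-\eta(\cF'')$ is the rank of $H^1(\cF'')\to H^2(\cF')$, so it is non negative. We conclude by induction on the length of the filtration.
\end{proof}

\subsect{2.B. Negative bundles on complete intersections}

A complete intersection is a non empty subscheme $Z\subset\bP^n$ defined by a regular sequence of homogeneous polynomials. It need not be reduced, and $Z=\bP^n$ is allowed.

\begin{stmt}{2.2. Lemma}
Let $Z$ be a complete intersection, let $p\ge0$ and $c\ge1$ be integers, and let $\cG=S^p\Omega(-c)|_Z$, of rank $r=\binom{p+n-1}{n-1}$.
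\begin{itemize}
\item[\textup{(a)}] If $\dim Z=0$, then $\eta(\cG)=r\deg Z$.
\item[\textup{(b)}] If $\dim Z=1$, then $\eta(\cG)\ge r\,\big(\chi(\cO_Z)-(c+2p)\deg Z\big)$.
\item[\textup{(c)}] If $\dim Z\ge2$, then $\eta(\cG)\ge0$.
\end{itemize}
\end{stmt}

\begin{proof}
Part (a) is clear. The $p$-th symmetric power of the Euler sequence gives an exact sequence
\[
0\to\cG\to\cO_Z(-p-c)^{\oplus(r+r')}\to\cO_Z(1-p-c)^{\oplus r'}\to0,
\qquad r'=\tbinom{p+n-1}{n}=\tfrac{rp}n.
\tag{2.3}
\]

(b) On a curve, $\eta=\chi$ and $\chi(\cO_Z(\ell))=\chi(\cO_Z)+\ell\deg Z$. Therefore (2.3) gives $\eta(\cG)=r\,\big(\chi(\cO_Z)-(c+p+p/n)\deg Z\big)$.

(c) We have $H^i(\cO_Z(\ell))=0$ for $\ell<0$ and $i<\dim Z$. Indeed, this holds on $\bP^n$, and the restriction sequence shows that it persists each time one equation is added. Since $r'=0$ or $1-p-c<0$, the sequence (2.3) gives $H^1(\cG)=0$.
\end{proof}

\sect{3. Symmetric differentials}

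\subsect{3.A. Filtration by the order of the poles}

Put $\theta_j=1-1/\rho_j\in{}]0,1]$. For $J\subset\{1,\dots,N\}$ with $|J|\le n$, the stratum $\Delta_J=\bigcap_{j\in J}\Delta_j$ is a complete intersection of dimension $n-|J|$ and degree $\prod_{j\in J}d_j$; we set $\Delta_\emptyset=\bP^n$. For $|J|>n$ it is empty. To $\beta\in\bN^N$ we attach
\[
J(\beta)=\{j\,;\ \beta_j>0\},\qquad\gamma_j=\lceil\beta_j/\theta_j\rceil,\qquad|\gamma|=\sum_j\gamma_j.
\]
By Definition 0.2, the sheaf $E_{1,m}\orb D$ is spanned by the monomials $z^{-\beta}(dz)^\alpha$ with $|\alpha|=m$ and $\alpha_j\ge\gamma_j$ for $j\in J(\beta)$.

\begin{stmt}{3.1. Lemma}
The sheaf $E_{1,m}\orb D$ has a finite filtration with one graded piece
\[
\cG_\beta=S^{m-|\gamma|}\Omega\Big(-\sum_j(\gamma_j-\beta_j)d_j\Big)\Big|_{\Delta_{J(\beta)}}
\]
for each $\beta\in\bN^N$ such that $|\gamma|\le m$ and $|J(\beta)|\le n$.
\end{stmt}

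\begin{proof}
Let $\cP_\ell=\sum_{|\beta|\le\ell}S^m\Omega(\sum_j\beta_j\Delta_j)$, the sum being taken inside the meromorphic symmetric differentials. Thus $\cP_{-1}=0$ and $E_{1,m}\orb D\subset\cP_m$. In adapted coordinates, sort the terms of a Laurent expansion according to their negative exponents. This shows that the natural map
\[
\bigoplus_{|\beta|=\ell}S^m\Omega\Big(\sum_j\beta_j\Delta_j\Big)\Big|_{\Delta_{J(\beta)}}\longrightarrow\cP_\ell/\cP_{\ell-1}
\]
is an isomorphism.

Since $E_{1,m}\orb D$ is spanned by monomials, the image of $E_{1,m}\orb D\cap\cP_\ell$ in this quotient splits along the same direct sum. Its component of index $\beta$ consists of the multiples of $\prod_{j\in J(\beta)}(dz_j)^{\gamma_j}$. Along $\Delta_j$, the form $dz_j$ generates the conormal line subbundle $\cO_{\Delta_j}(-d_j)\subset\Omega|_{\Delta_j}$. Multiplication in the symmetric algebra therefore identifies this component with $\cG_\beta$ if $|\gamma|\le m$, and the component is zero otherwise.
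\end{proof}

\subsect{3.B. Counting points and curves}

\begin{stmt}{3.2. Proposition}
If $e_n>(2n-1)\,t\,e_{n-1}$, then $H^0(\bP^n,E_{1,m}\orb D(-1))\ne0$ for all large $m$.
\end{stmt}

\begin{proof}
We apply Lemma 2.2 to $\cG_\beta(-1)$, with $p=m-|\gamma|$ and $c=1+\sum_j(\gamma_j-\beta_j)d_j$. From $\theta_j(\gamma_j-1)\le\beta_j\le\gamma_j$ we get $0\le\gamma_j-\beta_j\le\gamma_j/\rho_j+1$. Hence $c\ge1$ and, uniformly in $\beta$,
\[
c+2p\le t\,|\gamma|+2(m-|\gamma|)+O(1)\le tm+O(1).
\tag{3.3}
\]

Fix $J$ with $|J|\le n$. The rank of $S^p\Omega$ is the number of $\mu\in\bN^{n-1}$ with $|\mu|\le p$. So the sum of the ranks of the $\cG_\beta$ with $J(\beta)=J$ is the number of pairs $(\beta,\mu)\in(\bN^*)^J\times\bN^{n-1}$ with $|\gamma|+|\mu|\le m$. As $m\to\infty$, this is equivalent to the volume of the simplex $\sum_{j\in J}\beta_j/\theta_j+|\mu|\le m$, namely
\[
\Big(\prod_{j\in J}\theta_j\Big)\frac{m^{n-1+|J|}}{(n-1+|J|)!}.
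\]
Note that $\deg\Delta_J\cdot\prod_{j\in J}\theta_j=\prod_{j\in J}a_j$. The points correspond to $|J|=n$ and the curves to $|J|=n-1$. Lemmas 2.1 and 2.2, together with (3.3), now give
\[
h^0\big(E_{1,m}\orb D(-1)\big)\ge e_n\,\frac{m^{2n-1}}{(2n-1)!}-tm\cdot e_{n-1}\,\frac{m^{2n-2}}{(2n-2)!}-o(m^{2n-1}).
\]
By hypothesis, the coefficient of $m^{2n-1}$ is positive.
\end{proof}

\sect{4. Jets of order $n$ along a smooth hypersurface}

\subsect{4.A. Generators and relations}

Let $\Delta=\{\sigma(x_0,\dots,x_n)=0\}$ be smooth of degree $d\ge2$. The partial derivatives $\partial_0\sigma,\dots,\partial_n\sigma$ have no common zero in $\bP^n$, so they form a regular sequence in any order. For $J\subset\{1,\dots,n\}$, the scheme
\[
Z_J=\{\partial_s\sigma=0\,;\ s\in J\}
\]
is therefore a complete intersection of dimension $n-|J|$ and degree $(d-1)^{|J|}$.

Let $f$ be a germ of curve with $f(0)=[x]\notin\Delta$. It has a unique lift to $\bC^{n+1}$ that starts at $x$ and along which $\sigma$ is constant. If $y(\zeta)$ is any lift starting at $x$, this special lift is
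\[
y(\zeta)\,\Big(\frac{\sigma(y(\zeta))}{\sigma(x)}\Big)^{-1/d}=x+u_1\zeta+u_2\zeta^2+\cdots,
\qquad u_s=(u_{s,0},\dots,u_{s,n}).
\tag{4.1}
\]
By the binomial series, $u_{s,i}$ is a polynomial of weight $s$ in the $y^{(\ell)}(0)$ and the quotients $(\sigma\circ y)^{(\ell)}(0)/\sigma(x)$. Taking $y$ to be $f$ followed by a local section of $\bC^{n+1}\smallsetminus\{0\}\to\bP^n$, we see that $u_{s,i}$ has logarithmic poles along $\Delta$. Moreover, rescaling $x$ rescales $u_s$ by the same factor. Thus
\[
u_{s,i}\in H^0\big(\bP^n,E_{n,s}\orb\Delta(1)\big),\qquad1\le s\le n,\quad0\le i\le n.
\]

Now regard the $u_{s,i}$ as indeterminates of weight $s$. For $s\ge1$, the coefficient of $\zeta^s$ in $\sigma(x+u_1\zeta+u_2\zeta^2+\cdots)$ has the form
\[
F_s=\sum_{i=0}^n\partial_i\sigma(x)\,u_{s,i}+G_s(x,u_1,\dots,u_{s-1}).
\tag{4.2}
\]
It has weight $s$, it is homogeneous of degree $d$ in $(x,u)$, and it vanishes on the coefficients of (4.1). For $0\le s\le n$, consider the sheaf of algebras
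\[
\cR_s=\cO[u_1,\dots,u_s]/(F_1,\dots,F_s),\qquad\text{where }\ 
\cO[u_1,\dots,u_s]:=\bigoplus_\alpha\cO(-|\alpha|)\,u^\alpha.
\]
Here $|\alpha|$ is the ordinary degree of the monomial $u^\alpha$, and $\cR_0=\cO$. We denote by $\cR_{s,m}$ the part of weight $m$.

\begin{stmt}{4.3. Lemma}
The sheaves $\cR_{s,m}$ are locally free, and the morphism $\cR_{n,m}\to E_{n,m}\orb\Delta$ defined by \textup{(4.1)} is injective.
\end{stmt}

\begin{proof}
On the open set $\{\partial_i\sigma\ne0\}$, the relations (4.2) eliminate $u_{1,i},\dots,u_{s,i}$ one after the other. So $\cR_s$ is locally a polynomial algebra over $\cO$ in the remaining variables.

Let $[x]\notin\Delta$ be a point of this open set. The coordinates other than $x_i$ are local coordinates at $x$ on the level set $\{\sigma=\sigma(x)\}$. Hence the remaining variables take arbitrary values on germs of curves through $[x]$. A polynomial in these variables that maps to $0$ thus has coefficients vanishing outside $\Delta$, and so it is zero.
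\end{proof}

\subsect{4.B. Filtration along the polar hypersurfaces}

The main point is to read the $s$-th relation as a linear equation in the diagonal variable $u_{s,s}$. The leading coefficients $\partial_1\sigma,\dots,\partial_n\sigma$ then form a regular sequence.

\begin{stmt}{4.4. Lemma}
The sheaf $\cR_{n,m}$ has a finite filtration with one graded piece
\[
\cO_{Z_{J(\alpha)}}(-|\alpha|),\qquad J(\alpha)=\{s\,;\ \alpha_{s,s}>0\},
\]
for each monomial $u^\alpha=\prod u_{s,i}^{\alpha_{s,i}}$ of weight $m$.
\end{stmt}

\begin{proof}
Let $1\le s\le n$ and $J\subset\{s+1,\dots,n\}$. Put $v=u_{s,s}$ and $\cA=(\cR_{s-1}|_{Z_J})[u_{s,i}\,;\,i\ne s]$, each variable carrying a twist $\cO(-1)$ as before. By (4.2),
\[
\cR_s|_{Z_J}=\cA[v]\big/(\partial_s\sigma\cdot v+g),
\]
where $g$ does not involve $v$. Now $\partial_s\sigma$ is not a zero divisor on $\cO_{Z_J}$. By Lemma 4.3, $\cA$ is locally free over $\cO_{Z_J}$, so $\partial_s\sigma$ is not a zero divisor on $\cA$ either. Consequently, if $Q\in\cA[v]$ has leading term $a\,v^{\ell-1}$, then $QF_s$ has leading term $a\,\partial_s\sigma\,v^\ell$. The filtration of $\cR_s|_{Z_J}$ by the degree in $v$ therefore has graded pieces
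\[
\cA,\qquad(\cA/\partial_s\sigma\,\cA)\,v,\qquad(\cA/\partial_s\sigma\,\cA)\,v^2,\qquad\dots
\]
In other words, there is one piece for each monomial in $u_s$. This piece is $\cR_{s-1}|_{Z_J}$ if $v$ does not divide the monomial, and $\cR_{s-1}|_{Z_{J\cup\{s\}}}$ if it does. In both cases it is twisted by minus the degree of the monomial.

The filtration respects weights and is finite in each weight. Starting from $J=\emptyset$ and applying it for $s=n,n-1,\dots,1$ proves the lemma.
\end{proof}

\subsect{4.C. Counting points and curves}

Let $\nu=n(n+1)$ be the number of variables $u_{s,i}$, and put $b_n=\nu(\nu-1)/2$.

\begin{stmt}{4.5. Proposition}
Let $\Delta\subset\bP^n$ be a smooth hypersurface of degree $d$, and let $\rho\in{}]1,\infty]$. If $d-1>b_n(1+d/\rho)$, then $H^0\big(\bP^n,E_{n,m}\orb{(1-\frac1\rho)\Delta}(-1)\big)\ne0$ for all large $m$.
\end{stmt}

\begin{proof}
By Lemmas 1.2 and 4.3, it suffices to find a non zero section of
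\[
\cF_m=\cR_{n,m}(-1-d\lceil m/\rho\rceil).
\]
We apply Lemma 2.2, with $p=0$, to the graded pieces of $\cF_m$ given by Lemma 4.4. Since $|\alpha|\le m$, their twists satisfy
\[
1\le c=|\alpha|+1+d\lceil m/\rho\rceil\le(1+d/\rho)\,m+O(1).
\]

The number of monomials of weight $m$ in $\ell$ variables of weights $w_1=1,w_2,\dots,w_\ell$ is the number of lattice points in the simplex $w_2\alpha_2+\dots+w_\ell\alpha_\ell\le m$. It is thus equivalent to $m^{\ell-1}/((\ell-1)!\,w_1\cdots w_\ell)$. This applies to both counts below, since $u_{1,0}$ has weight $1$. Let $W=(n!)^{n+1}$ be the product of the weights of all the $u_{s,i}$.

The pieces of dimension $0$ correspond to the multiples of $u_{1,1}\cdots u_{n,n}$. Their number is equivalent to $m^{\nu-1}/((\nu-1)!\,W)$. The pieces of dimension $1$ correspond to the monomials in which exactly one diagonal variable $u_{s,s}$ is absent. For a given $s$, their number is equivalent to $s\,m^{\nu-2}/((\nu-2)!\,W)$. Since $\sum_{s=1}^ns=\nu/2$, Lemmas 2.1 and 2.2 give
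\begin{align*}
h^0(\cF_m)&\ge(d-1)^n\,\frac{m^{\nu-1}}{(\nu-1)!\,W}
-\Big(1+\frac d\rho\Big)m\cdot(d-1)^{n-1}\,\frac\nu2\,\frac{m^{\nu-2}}{(\nu-2)!\,W}-o(m^{\nu-1})\\
&=\frac{(d-1)^{n-1}\,m^{\nu-1}}{(\nu-1)!\,W}\,\Big(d-1-b_n\Big(1+\frac d\rho\Big)-o(1)\Big).
\end{align*}
This is positive for large $m$.
\end{proof}

\sect{5. Existence theorems for jet differentials}

\subsect{5.A. Proof of Theorem 0.4}

Case (B) follows from Proposition 3.2 and Lemma 1.1. Assume now (A).

Suppose first that $d_j-1>b_n(1+t)$ for some $j$. Since $d_j/\rho_j\le t$, Proposition 4.5 applies to $(1-1/\rho_j)\Delta_j$. The section it provides is also a section of $E_{n,m}\orb D(-1)$, and Lemma 1.1 concludes.

Otherwise, since $t\ge2$, every $j$ satisfies
\[
a_j\le d_j\le1+b_n(1+t)\le\tfrac12(3b_n+1)\,t.
\]
Substituting $b_n=\frac12(n^2+n)(n^2+n-1)$ and expanding, we find
\[
n^5-\tfrac12(n-1)(3b_n+1)-n(2n-1)=\tfrac14(n-1)^2(n^3-n^2+3n+2)\ge0.
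\]
As $\sum_ja_j>n^5t$, it follows that $\sum_{j\notin J}a_j>n(2n-1)\,t$ whenever $|J|\le n-1$. In particular $N\ge n$, and
\[
n\,e_n=\sum_{|J|=n-1}\Big(\prod_{j\in J}a_j\Big)\sum_{j\notin J}a_j>n(2n-1)\,t\,e_{n-1}.
\]
So (B) holds, and the theorem is proved.\qed

\subsect{5.B. Proof of Corollary 0.5}

\noindent(a) \emph{implies} (A). We have $c_1=1$ and $c_2=65/2$. For $n\ge3$ we have $c_n\ge n^3\cdot n(n-1)\cdot\frac32\ge n^5$. Thus $c_n\ge n^5$ for all $n$, and
\[
\deg D\ge\Big(1-\frac1\rho\Big)\sum_jd_j\ge\prod_{s=1}^n\Big(1-\frac s\rho\Big)\sum_jd_j>c_n\,t\ge n^5\,t.
\]

\noindent(b) \emph{implies} (B). Indeed $e_{n-1}\le(\deg D)^{n-1}$, and $nt-n-1\ge0$ because $t\ge2$.

\smallskip
\noindent(a$'$) \emph{implies} (a). When all the $d_j$ equal $d$, we have
\[
t\le\max(d/\rho,2)\le\frac{2d}{\min(\rho,d)},
\tag{5.1}
\]
and therefore $\frac1t\sum_jd_j\ge\frac12N\min(\rho,d)$.

\smallskip
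\noindent(b$'$) \emph{implies} (b). The first inequality in (5.1) gives $t\le d+1$, so $nt-n-1+\deg D\le(n+N)d\le2Nd$. Using (5.1), then (b$'$), then $\binom Nn\ge(N/n)^n$, we get
\[
(2n-1)\,t\,(nt-n-1+\deg D)^{n-1}
\le\frac{2^n(2n-1)N^{n-1}d^n}{\min(\rho,d)}
<\Big(\frac Nn\Big)^nd^n\Big(1-\frac1\rho\Big)^n\le e_n.
\]
This completes the proof.\qed

\bigskip
\centerline{\large\bfseries References}
\medskip

{\small
\begin{list}{}{\setlength{\leftmargin}{2.3cm}\setlength{\labelwidth}{2.1cm}\setlength{\labelsep}{0.2cm}\setlength{\itemsep}{2pt}\renewcommand{\makelabel}[1]{\bfseries[#1]\hfil}}

\item[Ang96] Angelini, F.: \emph{An algebraic version of Demailly's asymptotic Morse inequalities.} Proc.\ Amer.\ Math.\ Soc.\ {\bf124} (1996), 3265--3269.

\item[BK24] B\'erczi, G., Kirwan, F.: \emph{Non-reductive geometric invariant theory and hyperbolicity.} Invent.\ Math.\ {\bf235} (2024), 81--127.

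\item[BD19] Brotbek, D., Deng, Y.: \emph{Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree.} Geom.\ Funct.\ Anal.\ {\bf29} (2019), 690--750.

\item[BdOR26] Brotbek, D., de Oliveira, B., Rousseau, E.: \emph{Surfaces of general type with extremal cotangent dimension.} arXiv:2609.18798.

\item[Cad24] Cadorel, B.: \emph{Hyperbolicity of generic hypersurfaces of polynomial degree via Green-Griffiths jet differentials.} arXiv:2406.19003.

\item[Cad26] Cadorel, B.: \emph{Generalized algebraic Morse inequalities and Hasse-Schmidt jet differentials.} arXiv:2604.19207.

\item[CDDR24] Campana, F., Darondeau, L., Demailly, J.-P., Rousseau, E.: \emph{On the existence of logarithmic and orbifold jet differentials.} Ann.\ H.\ Lebesgue {\bf7} (2024), 1--67. Statement numbers refer to the preprint arXiv:2109.00764, version dated November 2, 2021.

\item[CDR20] Campana, F., Darondeau, L., Rousseau, E.: \emph{Orbifold hyperbolicity.} Compos.\ Math.\ {\bf156} (2020), 1664--1698.

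\item[CCRT26] Contreras, R., Cummings, J., Riedl, E., Torres, J.: \emph{Computing jet differentials and the Green-Griffiths-Lang conjecture for complements of smooth plane curves.} arXiv:2608.20479.

\item[DR20] Darondeau, L., Rousseau, E.: \emph{Quasi-positive orbifold cotangent bundles; pushing further an example by Junjiro Noguchi.} arXiv:2006.13515.

\item[Dem95] Demailly, J.-P.: \emph{Propri\'et\'es de semi-continuit\'e de la cohomologie et de la dimension de Kodaira-Iitaka.} C.~R.\ Acad.\ Sci.\ Paris S\'er.~I Math.\ {\bf320} (1995), 341--346.

\item[Div09] Diverio, S.: \emph{Existence of global invariant jet differentials on projective hypersurfaces of high degree.} Math.\ Ann.\ {\bf344} (2009), 293--315.

\item[Mer15] Merker, J.: \emph{Algebraic differential equations for entire holomorphic curves in projective hypersurfaces of general type: optimal lower degree bound.} Geometry and Analysis on Manifolds, Progr.\ Math.\ {\bf308} (2015), 41--142.

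\item[Sch92] Schneider, M.: \emph{Symmetric differential forms as embedding obstructions and vanishing theorems.} J.\ Algebraic Geom.\ {\bf1} (1992), 175--181.

\end{list}}

\end{document}
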